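\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\minrk}{minrk}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{{\bf A Tight Topological Bound for Linear Index Coding}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minrank of a graph over a field is the optimal length of a linear index code with that graph as side information. The known topological lower bounds on the minrank are about half as large as the corresponding bounds on the chromatic number. We show that for the $2$-colorability defect of Dol'nikov nothing has to be lost: over every field, the defect of a set system is a lower bound on the minrank of the complement of its Kneser graph. In particular, a matrix that is indexed by the $k$-subsets of $[n]$, has nonzero diagonal entries, and vanishes on the disjoint pairs, has rank at least $n-2k+2$. This is tight, and it strengthens Lov\'asz's theorem on the chromatic number of Kneser graphs.

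We also consider messages that consist of $b$ field elements. For Kneser graphs, the optimal length of a linear index code is shown to be exactly $n-2k+2b$ when $b \leq k$, and $(\lceil b/k \rceil - o(1)) \cdot n$ for all fixed $b$ and $k$. The same values hold for the generalized orthogonality dimension studied by Golovnev and Haviv.

Our main tool is a new coincidence theorem: every continuous map from $[0,1]^n$ to an $r$-dimensional simplicial complex identifies two points at $\ell_1$-distance at least $n-r$. This determines all the Urysohn widths of the cube in the $\ell_1$ metric. Its proof uses a cyclic symmetry of large prime order in place of the antipodal map.
\end{abstract}

\section{Introduction}

This work determines the optimal length of a linear index code for Kneser graphs over every field. The answer follows from a lower bound that applies to all graphs, which in turn rests on a new topological property of the cube. We first review the relevant graph parameters and what is known about them.

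\paragraph*{Minrank \& index coding.}
A matrix $M$ over a field $\Fset$, with rows and columns indexed by the vertices of a graph $H$, {\em represents} $H$ if its diagonal entries are nonzero and $M_{v,v'}=0$ for all distinct non-adjacent $v,v'$. The smallest rank of such a matrix is the {\em minrank} of $H$, denoted by $\minrk_\Fset(H)$. Haemers~\cite{Haemers} introduced it as an upper bound on the Shannon capacity.

The minrank also has an operational meaning. In the index coding problem~\cite{BirkKol}, each vertex of $H$ is a receiver that wants one field element and already knows the elements wanted by its neighbors. A sender serves all the receivers by a single broadcast. Bar-Yossef, Birk, Jayram, and Kol~\cite{BBJK} proved that the shortest linear broadcast has length $\minrk_\Fset(H)$. It will be convenient to write $H$ as the complement $\overline{G}$ of a graph $G$. A proper coloring of $G$ gives a code with one symbol per color class, so
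\[ \minrk_\Fset(\overline{G}) \leq \chi(G). \]
Thus every lower bound on the minrank is also a lower bound on the chromatic number.

\paragraph*{Kneser graphs \& topological bounds.}
For a family $\calF$ of nonempty subsets of $[n]$, let $K(\calF)$ be the graph on $\calF$ in which disjoint sets are adjacent. Every graph arises in this way. For $n \geq 2k$, the family of all $k$-subsets of $[n]$ gives the {\em Kneser graph} $K(n,k)$, and Lov\'asz~\cite{Lovasz} deduced from the Borsuk--Ulam theorem that $\chi(K(n,k)) = n-2k+2$.

The {\em $2$-colorability defect} $\cd_2(\calF)$ is the minimum of $n-|R|-|B|$ over all pairs of disjoint sets $R,B \subseteq [n]$, neither of which contains a member of $\calF$. For the family of $k$-subsets it equals $n-2k+2$. Dol'nikov~\cite{Dolnikov} extended Lov\'asz's theorem to the inequality $\chi(K(\calF)) \geq \cd_2(\calF)$. Stronger bounds on the chromatic number are given by the indices of certain complexes with an antipodal symmetry (see~\cite{MZ,Matousek}). Following Simonyi and Tardos~\cite{ST}, a graph for which such an index certifies $\chi(G) \geq t$ is called {\em topologically $t$-chromatic}. We use the variant of this notion adopted in~\cite{AH}. It appears only in our discussion of earlier work, and it covers $K(\calF)$ with $t=\cd_2(\calF)$.

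Haviv~\cite{Haviv} was the first to bound the minrank topologically, proving that $\minrk_\R(\overline{K(\calF)}) \geq \sqrt{\cd_2(\calF)/2}$. Alishahi and Meunier improved the bound and extended it to all fields.

\begin{theorem}[\cite{AM}]\label{thm:AM}
If $G$ is topologically $t$-chromatic and has an edge, then for every field $\Fset$,
\[\minrk_\Fset(\overline{G}) \geq \lceil t/2 \rceil +1.\]
\end{theorem}

\noindent
The same quantity $\lceil t/2 \rceil+1$ bounds two local parameters from below. One is the local chromatic number $\chi_l(G)$, the minimum over proper colorings of the largest number of colors in a closed neighborhood (see~\cite{ST,AH}). The other is the local orthogonality dimension $\od_l(G,\Fset)$ of Attias and Haviv~\cite{AH}, recalled in Remark~\ref{remark:examples}. Over sufficiently large fields, $\minrk_\Fset(\overline{G}) \leq \chi_l(G)$~\cite{SDL}. Attias and Haviv combined this inequality with a construction of~\cite{ST} to show that Theorem~\ref{thm:AM} cannot be improved. Their examples include Schrijver graphs, which are subgraphs of Kneser graphs with the same chromatic number. For the Kneser graphs themselves, the lower and upper bounds on the minrank remained a factor of about two apart.

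\paragraph*{Longer messages.}
Suppose now that each receiver wants $b$ field elements, and let $\minrk_\Fset^{(b)}(\overline{G})$ denote the optimal length of a linear index code in this setting. Two related parameters have been studied for Kneser graphs. The multichromatic number $\chi_b(G)$ is the number of colors needed to give each vertex $b$ colors so that adjacent vertices share none. The generalized orthogonality dimension $\od_b(G,\R)$ is the smallest $t$ for which the vertices can be assigned $b$-dimensional subspaces of $\R^t$ so that adjacent vertices get orthogonal subspaces. As explained in Section~\ref{sec:minrank},
\begin{equation}\label{eq:chain}
\minrk_\Fset^{(b)}(\overline{G}) \leq \chi_b(G)
\qquad \mbox{and} \qquad
\minrk_\R^{(b)}(\overline{G}) \leq \od_b(G,\R) \leq \chi_b(G).
\end{equation}
Stahl~\cite{Stahl} proved that
\begin{equation}\label{eq:Stahl}
\chi_b(K(n,k)) \leq \lceil b/k \rceil \cdot (n-2k)+2b,
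\end{equation}
and conjectured that equality always holds. For $b \leq k$, equality follows from Lov\'asz's theorem.

Golovnev and Haviv~\cite{GH} asked whether $\od_b(K(n,k),\R)$ also equals the right-hand side of~\eqref{eq:Stahl}, at least up to an additive term independent of $n$. Equality is known for $b=1$~\cite{Haviv}, for $b$ divisible by $k$~\cite{BukhCox}, and for $k=2$~\cite{GH}. For $b \geq k \geq 3$, it is shown in~\cite{GH} that
\begin{equation}\label{eq:GH}
\od_b(K(n,k),\R) \geq \frac{b-\lceil (b+1)/k \rceil+1}{k-1} \cdot n - O_{b,k}(1).
\end{equation}

\subsection{Our Contribution}

Our main result is that Dol'nikov's bound holds for the minrank with no loss.

\begin{theorem}\label{thm:main}
Let $\calF$ be a family of nonempty subsets of $[n]$ such that $K(\calF)$ has an edge. For every field $\Fset$,
\[ \minrk_\Fset(\overline{K(\calF)}) \geq \cd_2(\calF). \]
More generally, $\minrk_\Fset^{(b)}(\overline{K(\calF)}) \geq \cd_2(\calF)+2b-2$ for every integer $b \geq 1$.
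\end{theorem}

\noindent
For the chromatic number, the defect is dominated by the index bounds~\cite{MZ}. For the minrank the situation is different: by the examples of~\cite{AH}, Theorem~\ref{thm:main} becomes false if the defect is replaced by those bounds. For Kneser graphs, the theorem gives the exact answer.

\begin{theorem}\label{thm:Kneser}
For all integers $n \geq 2k$ and $1 \leq b \leq k$, and for every field $\Fset$,
\[ \minrk_\Fset^{(b)}(\overline{K(n,k)}) = \od_b(K(n,k),\R) = n-2k+2b. \]
In particular, $\minrk_\Fset(\overline{K(n,k)}) = n-2k+2$.
\end{theorem}

\noindent
Hence, in this range, no linear code over any field is shorter than the one obtained from an optimal coloring. Theorems~\ref{thm:main} and~\ref{thm:Kneser} are proved in Section~\ref{sec:minrank}. The proof finds the required dimension within a single closed neighborhood, so $\cd_2(\calF)$ is a lower bound on $\od_l(K(\calF),\Fset)$ and on $\chi_l(K(\calF))$ as well.

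The factor of two in the earlier bounds has a topological source. The maps that arise in this context take values in simplicial complexes rather than in Euclidean spaces. A map from a sphere to $\R^r$ identifies two antipodal points once the sphere has dimension $r$, but for an arbitrary $r$-dimensional complex as the target, the sphere has to be of dimension $2r$~\cite{Shchepin,IJ}. We prove in Section~\ref{sec:width} that this doubling does not occur if the domain is a cube and one looks for two points that are far apart in the $\ell_1$ metric.

\begin{theorem}\label{thm:width}
Let $Q$ be a finite simplicial complex of dimension at most $r$. For every continuous map $F:[0,1]^n \rightarrow Q$, there exist $x,y \in [0,1]^n$ such that
\[ F(x)=F(y) \qquad \mbox{and} \qquad \|x-y\|_1 \geq n-r. \]
\end{theorem}

\noindent
The projection to $r$ coordinates shows that the bound is tight for all $0 \leq r \leq n$. In the language of metric geometry (see~\cite{Gromov,AKV}), the Urysohn $r$-width of the cube in the $\ell_1$ metric is exactly $n-r$. The case $r=n-1$ follows from Lebesgue's covering lemma.

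To prove Theorem~\ref{thm:width}, we take a large prime $p$ and find a cyclic sequence of $p$ points of the cube that all have the same image. Since $Q^p$ has dimension at most $pr$, Dold's theorem~\cite{Dold} provides such a sequence in any suitably symmetric and highly connected family with $pr+1$ parameters. We construct a family in which every coordinate alternates between $0$ and $1$ along the sequence, except that each parameter may spoil one alternation, and one more may be lost per coordinate. The average distance between consecutive points is then at least $n-r-(n+1)/p$, and we let $p$ grow. The idea of passing to a large prime and considering cyclically consecutive points appears in a preprint of Frick and Sober\'on on the topological Tverberg problem~\cite{FS}. Spaces of periodic sequences with distant consecutive terms were studied by Tsukamoto, Tsutaya, and Yoshinaga~\cite{TTY}. We do not use the results of either work.

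Finally, we consider messages of arbitrary length. In Section~\ref{sec:long}, we determine the leading term by a separate, elementary argument.

\begin{theorem}\label{thm:long}
Fix integers $b,k \geq 1$. As $n$ tends to infinity, uniformly over all fields $\Fset$,
\[ \minrk_\Fset^{(b)}(\overline{K(n,k)}) = \big(\lceil b/k \rceil - o(1)\big) \cdot n, \]
and the same holds for $\od_b(K(n,k),\R)$.
\end{theorem}

\noindent
This replaces the coefficient of $n$ in~\eqref{eq:GH} with the optimal one. For the case $b=4$ and $k=3$, singled out in~\cite{GH}, the coefficient increases from $3/2$ to $2$. Theorem~\ref{thm:Kneser} answers the question of~\cite{GH} for $b \leq k$. For $b>k$, Theorem~\ref{thm:long} settles only its leading term, and we do not obtain an error term independent of $n$.

\section{The Width of the Cube}\label{sec:width}

In this section we prove Theorem~\ref{thm:width} and derive from it a combinatorial statement on labelings of subsets. Throughout, $p$ is an odd prime, all maps between topological spaces are continuous, and a simplicial complex is identified with its geometric realization. For a space $Q$, the coordinates of $Q^p$ are indexed by $\Z_p$, and the generator of $\Z_p$ acts on $Q^p$ by the shift $(q_i)_{i} \mapsto (q_{i+1})_{i}$.

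\subsection{A Coincidence Lemma}

A map between spaces with a $\Z_p$-action is {\em equivariant} if it commutes with the actions. An action is {\em free} if no nonzero element of the group fixes a point. We use the following theorem of Dold (see also~\cite[Section~6.2]{Matousek}).

\begin{theorem}[\cite{Dold}]\label{thm:Dold}
There is no equivariant map from an $m$-connected space with a $\Z_p$-action to a finite simplicial complex of dimension at most $m$ with a free simplicial $\Z_p$-action.
\end{theorem}

The next lemma is a standard consequence.

\begin{lemma}\label{lemma:diagonal}
Let $Q$ be a finite simplicial complex of dimension at most $r$, and let $Z$ be a $pr$-connected space with a $\Z_p$-action. Then the image of every equivariant map $Z \rightarrow Q^p$ contains a point all of whose coordinates are equal.
\end{lemma}

\begin{proof}
The products of $p$ simplices of $Q$ make $Q^p$ a polytopal complex of dimension at most $pr$. Let $\Gamma$ be its barycentric subdivision. The vertices of $\Gamma$ are the $p$-tuples of barycenters of simplices of $Q$, and $\Z_p$ acts on $\Gamma$ simplicially. Let $\Gamma_0$ be the subcomplex induced by the constant tuples, and let $\Gamma_1$ be the subcomplex induced by the remaining vertices. Every point of $\Gamma_0$ has all its coordinates equal.

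The action on $\Gamma_1$ is free. Indeed, a nonzero group element that fixes a point preserves the smallest simplex of $\Gamma$ containing it. The vertices of this simplex are the centers of cells of distinct dimensions, so each of them is fixed. Since $p$ is prime, they are constant tuples, and the point lies in $\Gamma_0$.

Discarding the barycentric coordinates at the vertices of $\Gamma_0$ and normalizing the others gives an equivariant map $\Gamma \setminus \Gamma_0 \rightarrow \Gamma_1$. If the image of $Z$ avoided $\Gamma_0$, we would obtain an equivariant map $Z \rightarrow \Gamma_1$, contradicting Theorem~\ref{thm:Dold}.
\end{proof}

\subsection{Cyclic Sequences with Many Alternations}\label{sec:alternations}

Write $\ii = \sqrt{-1}$, and for an integer $l \geq 1$ define
\[
\omega_l =
\begin{cases}
-e^{\pi \ii (2l-1)/p} & \mbox{if } 2l-1<p,\\
e^{2\pi \ii/p} & \mbox{otherwise.}
\end{cases}
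\]
Since $p$ is odd, every $\omega_l$ is a $p$th root of unity different from $1$. Fix an integer $M \geq 1$, let $E$ be the unit sphere of $\CC^M$, and let the generator of $\Z_p$ act on $E$ by $(z_l)_l \mapsto (\omega_l z_l)_l$. For $s \in [M]$, let $E_s$ be the set of points of $E$ with $z_l=0$ for all $l>s$.

We equip $E$ with the cell structure commonly used for lens spaces (see~\cite[Example~2.43]{Hatcher}). For each $s \in [M]$, the points of $E_s$ with $z_s \neq 0$ are divided according to the argument of $z_s$. They form $p$ cells of dimension $2s-2$, on which the argument is a multiple of $2\pi/p$, and $p$ cells of dimension $2s-1$, on which it lies strictly between two consecutive multiples. The action permutes the cells. Note that a cell of dimension $j$ is contained in a sphere $E_s$ with $2s-1 \leq j+1$.

For $z \in E$ and $i \in \Z$, put
\[ y_i(z) = \Real \sum_{l=1}^{M} \omega_l^{\,i} z_l. \]
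This sequence has period $p$, and applying the generator to $z$ shifts it by one. The following lemma is a discrete form of the Sturm--Hurwitz principle that a signal made of high frequencies changes sign often.

\begin{lemma}\label{lemma:signs}
Let $s \in [M]$ satisfy $2s-1<p$, and let $z \in E_s$. After its zeros are deleted, the cyclic sequence $(y_i(z))_{i \in \Z_p}$ has at least $p-(2s-1)$ sign changes.
\end{lemma}

\begin{proof}
Write $y_i = y_i(z)$, and for $\theta \in \R$ define
\[ T(\theta) = \Real \sum_{l=1}^{s} z_l \cdot e^{\pi \ii (2l-1)\theta/p}. \]
Then $y_i = (-1)^i \cdot T(i)$ for every integer $i$. The function $T$ is a nonzero trigonometric polynomial of degree at most $2s-1$ in $\pi\theta/p$, so it has at most $2(2s-1)$ zeros in a period of length $2p$, counted with multiplicity. Since $T(\theta+p)=-T(\theta)$, it has at most $2s-1$ zeros in every half-open interval of length $p$. In particular, $y_{i_0} \neq 0$ for some $i_0$.

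Let $i_0<i_1<\cdots<i_m=i_0+p$ be the integers $i$ in $[i_0,i_0+p]$ with $y_i \neq 0$. For $a \in [m]$, put $g_a = i_a-i_{a-1}$, and let $\nu_a$ be the number of zeros of $T$ in $(i_{a-1},i_a)$, counted with multiplicity. The function $T$ vanishes at all the integers in this interval, so $g_a-\nu_a \leq 1$. The sign of $y_{i_{a-1}} \cdot y_{i_a}$ is $(-1)^{g_a+\nu_a}$, so there is a sign change whenever $g_a-\nu_a=1$. The number of sign changes is therefore at least
\[ \sum_{a=1}^{m}(g_a-\nu_a) \geq p-(2s-1). \qedhere \]
\end{proof}

For $w \in [0,1]^p$, let $\var(w) = \sum_{i \in \Z_p}|w_{i+1}-w_i|$ denote its cyclic variation.

\begin{lemma}\label{lemma:gamma}
There is an equivariant map $\gamma:E \rightarrow [0,1]^p$ such that every point $z$ in a cell of dimension $j$ satisfies $\var(\gamma(z)) \geq p-1-j$.
\end{lemma}

\begin{proof}
For $\lambda>0$, define an equivariant map $\gamma_\lambda:E \rightarrow [0,1]^p$ by letting $\gamma_\lambda(z)_i$ be the point of $[0,1]$ closest to $\frac{1}{2}+\lambda \cdot y_i(z)$.

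Let $s \in [M]$ satisfy $2s-1<p$, and let $z \in E_s$. By continuity, there exist a neighborhood of $z$ and a number $\lambda_z$ with the following property. For all $z'$ in the neighborhood and all $\lambda \geq \lambda_z$, we have $\gamma_\lambda(z')_i=1$ whenever $y_i(z)>0$, and $\gamma_\lambda(z')_i=0$ whenever $y_i(z)<0$. By Lemma~\ref{lemma:signs} and the triangle inequality, it follows that
\begin{equation}\label{eq:var}
\var(\gamma_\lambda(z')) \geq p-(2s-1).
\end{equation}
The finitely many spheres $E_s$ are compact, so a single $\lambda$ satisfies~\eqref{eq:var} for all $s \in [M]$ with $2s-1<p$ and all $z' \in E_s$. For $2s-1 \geq p$, inequality~\eqref{eq:var} holds trivially. Since a cell of dimension $j$ lies in a sphere $E_s$ with $2s-1 \leq j+1$, the map $\gamma=\gamma_\lambda$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:width}}

\begin{proof}
Let $D$ be the maximum of $\|x-y\|_1$ over the pairs $x,y \in [0,1]^n$ with $F(x)=F(y)$, which is attained by compactness. We show that $D \geq n-r$.

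Fix an odd prime $p$, choose $M$ with $2M-2 \geq pr$, and let $E$ and $\gamma$ be as in Section~\ref{sec:alternations}. The sphere $E$ has dimension $2M-1$, so it is $pr$-connected, and so is the product $E^n$. Give $E^n$ the product cell structure and the diagonal action of $\Z_p$, and let $Z$ be the union of its cells of dimension at most $pr+1$. The space $Z$ is invariant under the action. It is also $pr$-connected, because attaching cells of dimension at least $pr+2$ does not change the homotopy groups in dimensions up to $pr$.

For $\mathbf{z}=(z^{1},\ldots,z^{n}) \in Z$ and $i \in \Z_p$, define
\[ x^{(i)}(\mathbf{z}) = \big(\gamma(z^{1})_i,\ldots,\gamma(z^{n})_i\big) \in [0,1]^n. \]
The map $\mathbf{z} \mapsto \big(F(x^{(i)}(\mathbf{z}))\big)_{i \in \Z_p}$ from $Z$ to $Q^p$ is equivariant. By Lemma~\ref{lemma:diagonal}, there is a point $\mathbf{z} \in Z$ for which the $p$ points $x^{(i)}=x^{(i)}(\mathbf{z})$ have the same image under $F$.

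For $u \in [n]$, let $j_u$ be the dimension of the cell of $E$ that contains $z^{u}$. By the definition of $Z$, we have $\sum_{u=1}^{n}j_u \leq pr+1$. Lemma~\ref{lemma:gamma} now gives
\[ p \cdot D \geq \sum_{i \in \Z_p}\|x^{(i+1)}-x^{(i)}\|_1 = \sum_{u=1}^{n}\var(\gamma(z^{u})) \geq n(p-1)-(pr+1). \]
Thus $D \geq n-r-(n+1)/p$ for every odd prime $p$, which implies that $D \geq n-r$.
\end{proof}

\subsection{Labelings of Subsets}

We will apply Theorem~\ref{thm:width} through the following corollary. A {\em chain} is a family of sets that is totally ordered by inclusion, and $X \triangle Y$ denotes the symmetric difference of $X$ and $Y$.

\begin{corollary}\label{cor:labels}
Let $r \geq 0$ be an integer, and suppose that the subsets of $[n]$ are labeled so that every chain carries at most $r+1$ distinct labels. Then there exist sets $X,Y \subseteq [n]$ with the same label such that $|X \triangle Y| \geq n-r$.
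\end{corollary}

\begin{proof}
For $x \in [0,1]^n$, let $\mu_x$ be the distribution of the random set $\{u \in [n] \mid x_u \geq \tau\}$, where $\tau$ is uniform in $(0,1]$. This set contains each element $u$ with probability $x_u$. Let $F(x)$ be the distribution of its label, viewed as a point of the simplex whose vertices are the labels in use. The sets defined by two points $x$ and $x'$ with the same $\tau$ differ with probability at most $\|x-x'\|_1$, so $F$ is continuous. The support of $\mu_x$ is a chain, so $F$ takes its values in the $r$-dimensional skeleton of the simplex.

By Theorem~\ref{thm:width}, there are $x,y$ with $F(x)=F(y)$ and $\|x-y\|_1 \geq n-r$. Draw a label from the distribution $F(x)=F(y)$, and then draw $X$ from $\mu_x$ and $Y$ from $\mu_y$, each conditioned on having this label. The sets $X$ and $Y$ always have the same label, and their distributions are $\mu_x$ and $\mu_y$. Therefore,
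\[ \mathbb{E}\,|X \triangle Y| \geq \sum_{u=1}^{n}\big|\Pr[u \in X]-\Pr[u \in Y]\big| = \|x-y\|_1 \geq n-r, \]
and some outcome gives the required pair.
\end{proof}

\section{Minrank and the Colorability Defect}\label{sec:minrank}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:Kneser}. We work with a subspace version of the independent representations of Alishahi and Meunier~\cite{AM}. As usual, $N(v)$ is the set of neighbors of a vertex $v$.

\begin{definition}\label{def:rep}
A {\em $b$-fold independent representation} of a graph $G$ in a vector space $V$ over $\Fset$ assigns to every vertex $v$ a $b$-dimensional subspace $U_v \subseteq V$ such that
\[ U_v \cap \sum_{v' \in N(v)}U_{v'} = \{0\}. \]
Its {\em dimension} is $\dim V$, and its {\em locality} is the maximum over the vertices $v$ of the dimension of $U_v+\sum_{v' \in N(v)}U_{v'}$.
\end{definition}

\begin{remark}\label{remark:examples}
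Each of the objects mentioned in the introduction gives rise to such a representation.
\begin{enumerate}
\item A linear code of length $t$ for messages $x_v \in \Fset^b$ broadcasts $\sum_v C_v x_v$ for some matrices $C_v \in \Fset^{t \times b}$. With side information graph $\overline{G}$, the receiver $v$ knows all the terms except its own and those of $N(v)$. It can therefore recover $x_v$ if and only if $C_v$ has rank $b$ and its column space meets the sum of the column spaces of the matrices $C_{v'}$, $v' \in N(v)$, only in zero. Thus $\minrk_\Fset^{(b)}(\overline{G})$ is the smallest dimension of a $b$-fold independent representation of $G$ over $\Fset$.
\item If a matrix represents $\overline{G}$, then the lines spanned by its columns form a $1$-fold independent representation of $G$ in its column space. Indeed, in the row of $v$, the column of $v$ is nonzero and the columns of $N(v)$ are zero.
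\item An assignment of $b$-dimensional real subspaces that are orthogonal on adjacent vertices is a $b$-fold independent representation. A coloring with $b$ colors per vertex gives one over every field, by taking the coordinate subspaces of the color sets, and these subspaces are orthogonal on adjacent vertices. This proves~\eqref{eq:chain}.
\item Consider vectors $u_v$ over $\Fset$ with $\langle u_v,u_v \rangle \neq 0$ for all $v$ and $\langle u_v,u_{v'} \rangle=0$ for adjacent $v,v'$. The lines they span form a $1$-fold independent representation. The local orthogonality dimension $\od_l(G,\Fset)$ is the smallest locality of a representation of this kind, and it is at most $\chi_l(G)$~\cite{AH}.
\end{enumerate}
\end{remark}

The locality of a representation does not exceed its dimension, so Theorem~\ref{thm:main} follows from the next statement. As in~\cite{AM}, the proof keeps track of the subspaces spanned by sets of vertices.

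\begin{theorem}\label{thm:locality}
Let $\calF$ be a family of nonempty subsets of $[n]$ such that $K(\calF)$ has an edge. Over any field, every $b$-fold independent representation of $K(\calF)$ has locality at least $\cd_2(\calF)+2b-2$.
\end{theorem}

\begin{proof}
Let $(U_A)_{A \in \calF}$ be such a representation, and let $\ell$ be its locality. Since the graph has an edge, $\ell \geq 2b$. For $X \subseteq [n]$, define
\begin{equation}\label{eq:W}
W(X) = \sum_{A \in \calF,~A \subseteq X}U_A,
\end{equation}
where an empty sum is $\{0\}$. If $X \subseteq X'$, then $W(X) \subseteq W(X')$. If $X$ is disjoint from some $A \in \calF$, then all the members of $\calF$ inside $X$ are neighbors of $A$, and hence
\begin{equation}\label{eq:disjoint}
U_A \cap W(X)=\{0\} \qquad \mbox{and} \qquad \dim W(X) \leq \ell-b.
\end{equation}

Label a set $X \subseteq [n]$ by the subspace $W(X)$ if $X$ is disjoint from some member of $\calF$, and by a special symbol $\top$ otherwise. The subspaces that appear as labels on a chain are nested, so distinct ones have distinct dimensions. A nonzero subspace $W(X)$ has dimension at least $b$. By~\eqref{eq:disjoint}, the dimensions that appear thus lie in $\{0\} \cup \{b,\ldots,\ell-b\}$. Counting $\top$ as well, every chain carries at most $\ell-2b+3$ labels. By Corollary~\ref{cor:labels}, there exist sets $X,Y$ with the same label such that
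\[ |X \triangle Y| \geq n-(\ell-2b+2). \]

We claim that $X \setminus Y$ contains no member of $\calF$. Suppose that it contains some $A \in \calF$. Then $Y$ is disjoint from $A$, so the common label of $X$ and $Y$ is not $\top$, and $W(X)=W(Y)$. Now $A \subseteq X$ gives $U_A \subseteq W(X)=W(Y)$, whereas~\eqref{eq:disjoint} gives $U_A \cap W(Y)=\{0\}$. This is impossible, since $U_A \neq \{0\}$. By symmetry, $Y \setminus X$ contains no member of $\calF$ either. These two sets are disjoint, so the definition of the defect yields
\[ \cd_2(\calF) \leq n-|X \setminus Y|-|Y \setminus X| \leq \ell-2b+2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kneser}]
A set that contains no $k$-subset has at most $k-1$ elements, so the family of $k$-subsets of $[n]$ has defect at least $n-2k+2$. By Theorem~\ref{thm:main} and~\eqref{eq:chain}, both parameters in the statement are at least $n-2k+2b$. By~\eqref{eq:chain} and~\eqref{eq:Stahl}, both are at most $n-2k+2b$ when $b \leq k$.
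\end{proof}

\begin{remark}
For $b=1$, the proof of Theorem~\ref{thm:locality} remains valid with spans and dimensions replaced by closures and ranks in a matroid. The bound $\cd_2(\calF)$ therefore applies to the independent representations over arbitrary matroids considered in~\cite{AM}.
\end{remark}

\section{Longer Messages}\label{sec:long}

In this section we prove Theorem~\ref{thm:long}. Fix $b$ and $k$, and put $q=\lceil b/k \rceil$. Given a $b$-fold independent representation of $K(n,k)$, define $W(X)$ by~\eqref{eq:W} and write $h(X)=\dim W(X)$. The following lemma shows that $h$ grows at a rate close to $q$ as long as enough unused elements remain.

\begin{lemma}\label{lemma:growth}
For every integer $L>2k$ there exists $n_0=n_0(L,q)$ such that the following holds for every $b$-fold independent representation of $K(n,k)$, over any field. If $I \subseteq [n]$ satisfies $n-|I| \geq n_0$, then there is a nonempty set $J \subseteq [n] \setminus I$ with
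\[ h(I \cup J)-h(I) \geq q \cdot \big(1-\tfrac{2k}{L}\big) \cdot |J|. \]
\end{lemma}

\begin{proof}
We may assume that $h(I \cup J)-h(I) \leq qL$ for all $J \subseteq [n] \setminus I$ with $|J| \leq L$, as otherwise we are done. On these sets, $h(I \cup J)$ takes at most $qL+1$ values. Apply Ramsey's theorem for hypergraphs once for each size $1,\ldots,L$. If $n_0$ is large enough in terms of $L$ and $q$, we obtain a set $S=\{v_1,\ldots,v_L\} \subseteq [n] \setminus I$ and integers $H(0) \leq \cdots \leq H(L)$ such that $h(I \cup J)=H(|J|)$ for all $J \subseteq S$.

We claim that $H(s+1)-H(s) \geq q$ whenever $k \leq s \leq L-k$. For $0 \leq i \leq k$, put
\[ J_i=\{v_{i+1},\ldots,v_{i+s}\} \qquad \mbox{and} \qquad V_i=W(I \cup J_i). \]
For $i \in [k]$, the subspaces $V_{i-1}$ and $V_i$ have dimension $H(s)$, and both lie in $W(I \cup J_{i-1} \cup J_i)$, which has dimension $H(s+1)$. Adding $V_i$ to $V_0+\cdots+V_{i-1}$ thus increases the dimension by at most $H(s+1)-H(s)$, and so
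\[ \dim(V_0+\cdots+V_k) \leq H(s)+k \cdot \big(H(s+1)-H(s)\big). \]
On the other hand, the $k$-set $A=\{v_{s+1},\ldots,v_{s+k}\}$ is contained in $J_k$, because $s \geq k$, and it is disjoint from $I \cup J_0$. Hence $U_A \subseteq V_k$, and $U_A \cap V_0=\{0\}$ by~\eqref{eq:disjoint}. It follows that
\[ \dim(V_0+\cdots+V_k) \geq H(s)+b. \]
The integer $H(s+1)-H(s)$ is therefore at least $b/k$, which proves the claim.

Summing over $s$, we get $h(I \cup S)-h(I) \geq q \cdot (L-2k)$, so $J=S$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By~\eqref{eq:chain} and~\eqref{eq:Stahl}, both parameters are at most $q(n-2k)+2b \leq qn$.

For the lower bound, fix $L>2k$ and consider any $b$-fold independent representation of $K(n,k)$. Start with $I=\emptyset$, and as long as $n-|I| \geq n_0$, add to $I$ a set $J$ given by Lemma~\ref{lemma:growth}. The final set satisfies
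\[ h(I) \geq q \cdot \big(1-\tfrac{2k}{L}\big) \cdot (n-n_0), \]
and the dimension of the representation is at least $h(I)$. Since $L$ is arbitrary and $n_0$ depends neither on $n$ nor on the field, this dimension is at least $(q-o(1)) \cdot n$. By Remark~\ref{remark:examples}, the bound applies to both parameters.
\end{proof}

\end{document}
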